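# Purity, parity and codegree for discriminant loci of ample and spanned line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample line bundle on a smooth complex projective $n$-fold $X$, spanned by $V\subseteq H^0(X,L)$, and let $\mathcal D\subset|V|$ be the locus of singular members, of codimension $k+1$. We prove that $\mathcal D$ is equidimensional and is never a cone. If $k>0$, then $k\equiv n \pmod 2$ and the general singular member is singular along disjoint linear $\mathbb P^k$'s, as conjectured by Lanteri, Palleschi and Sommese. The codegree $\deg\mathcal D$ is at least $k+2$, and we determine when equality holds for $k>0$. We classify codegree two in every odd dimension $n\ge3$, and codegree three for threefolds. New examples of codegree two are given in every even dimension $n\ge4$.

## Introduction

Let $X$ be a smooth complex projective variety of dimension $n$ and $L$ an ample line bundle, spanned by a space $V$ of sections with $\dim|V|=N$. The singular members of $|V|$ form the *discriminant locus* $\mathcal D$. Its dimension is written $N-1-k$, where $k$ is the *defect*, and its degree as a reduced set is the *codegree*. When the morphism $\phi$ defined by $V$ is an embedding, $\mathcal D$ is the dual variety of $X$. It is then irreducible, the general contact locus is a linear $\mathbb P^k$, and $k\equiv n\pmod 2$ if $k>0$ (Landman; see [E]). Embedded manifolds of codegree at most three were classified by Zak [Z].

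For arbitrary $V$ the locus $\mathcal D$ may be reducible. Lanteri and Muñoz [LM1] proved that its components are dual to images of components of the jumping sets of $\phi$, and that the codegree is never one. They also described curves and surfaces of codegree two and three. They left open the parity theorem and the linearity of the general singular locus, conjectured in [LPS1, Conj. 2.11]; see [LM1, (8.3)]. The main component of $\mathcal D$ is treated in [LPS2] for $\phi$ generically injective. The cases $k\ge n-3$, and $k=n-4$ with Picard number one, are settled in [LM2].

Sections 1 and 2 strengthen the biduality theorem of [LM1]. We show that **all components of $\mathcal D$ have the same dimension**, that **linearity and parity hold with no hypothesis on $\phi$** (2.2), and that **$\mathcal D$ is not a cone** (2.4). Linearity and parity come from A'Campo's theorem on Lefschetz numbers. Equidimensionality comes from counting the lines through a point modulo 2, using the cosection localization of Kiem and Li. In the embedded case, Gromov–Witten invariants have been applied to dual defect in a different way by Biran and Jerby [BJ] and by Fedorov [F].

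The remaining sections concern the codegree. We prove that **it is at least $k+2$** (3.1), and for $k>0$ we classify the case of equality (3.2). In odd dimension $n\geq 3$, **codegree two characterizes quadrics** (4.2). This fails in every even dimension (4.3). Finally, **every threefold of codegree three is the product of a curve and a plane** (5.1). The cases left open are listed in Section 6.

## 0. Background material

**(0.0)** Throughout, $(X,L,V)$ is as above and $\phi:X\to\mathbb P^N$ is the associated finite morphism. We exclude $(\mathbb P^n,\mathcal O(1))$, the only case with $\mathcal D=\emptyset$ [LPS1, Thm. 2.8]. A nonzero section and its class in $|V|$ are both written $s$. The divisor of $s$ is $H_s$, with singular locus $\operatorname{Sing}(s)$. The jumping set $\mathcal J_i$ is the locus where $d\phi$ has corank at least $i$.

A *linear* $\mathbb P^h$ is a subvariety $T\cong\mathbb P^h$ with $L|_T=\mathcal O(1)$; for $h=1$ we call it a *line*. We say that $s$ is *ordinary along* $T$ if $T\subseteq \operatorname{Sing}(s)$ and the Hessian of $s$ has rank $n-h$ at every point of $T$. Then $T$ is a connected component of $\operatorname{Sing}(s)$ and, as in [E], $N_{T/X}\cong N_{T/X}^\vee(1)$. For $h\geq1$ it follows that $n-h$ is even and that $-K_X\cdot\ell=(n+h+2)/2$ for a line $\ell\subseteq T$.

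Let $\mathcal Y=\{(x,s):x\in\operatorname{Sing}(s)\}\subset X\times|V|$, with irreducible components $\mathcal Y_j$. Write $X_j\subseteq X$ and $D_j\subseteq\mathcal D$ for the projections of $\mathcal Y_j$, and put $Z_j=\phi(X_j)$. Note that $D_j$ need not be a component of $\mathcal D$.

**(0.1) Lemma.** *Let $D'\subseteq\mathcal D$ be irreducible of codimension $h+1$ in $|V|$, and let $s\in D'$ be general. Let $\Pi_s\cong\mathbb P^h\subset\mathbb P^N$ be cut out by the sections in the embedded tangent space of $D'$ at $s$. Then $\phi(\operatorname{Sing}(s))\subseteq\Pi_s$.*

*Proof.* Let $x$ be a general point of a component of $\operatorname{Sing}(s)$. By generic smoothness, every tangent vector $\dot s$ of $D'$ at $s$ lifts to an arc $(x_t,s_t)$ in $\mathcal Y$ through $(x,s)$. Differentiating $s_t(x_t)=0$ gives $\dot s(x)=0$. ∎

**(0.2)** The following consequences are essentially in [LM1, §1].

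(a) Since $\mathcal Y$ is locally defined by $n+1$ equations and $\phi$ is finite, (0.1) gives $\dim\mathcal Y_j=N-1$. For general $s\in D_j$, each component of the fibre of $\mathcal Y_j$ maps onto $\Pi_s$. Hence $Z_j=D_j^\vee$.

(b) Over a general $x\in X_j$, the fibre of $\mathcal Y_j$ is the linear space of all members singular at $x$. So $\operatorname{rk}d\phi_x=\dim X_j$ and $d\phi(T_xX)=d\phi(T_xX_j)$. Thus *a section vanishing on $X_j$ is singular along $X_j$.*

(c) If $N=n$, a dimension count shows that an irreducible subvariety of $\mathcal J_i$ of codimension $i\geq 1$ in $X$ is one of the $X_j$.

(d) Replacing $V$ by a general subspace of dimension $n+1$ replaces $\mathcal D$ by a general linear section. This preserves defect and codegree.

We shall use three results from the literature.

**(0.3) Lefschetz numbers** [A]. At a critical point of a nonconstant holomorphic function on an $m$-dimensional manifold, the monodromy of the Milnor fibre has Lefschetz number zero. If the critical point is isolated, the trace on the vanishing cohomology is therefore $(-1)^m$.

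**(0.4) Cosection localization** ([KL, Thm. 1.1 and §2]; with integer coefficients, [KP, Thm. 5.2]). Let $M$ be a quasi-projective scheme with a perfect obstruction theory and a homomorphism $\sigma:\mathcal Ob_M\to\mathcal O_M$. Then $[M]^{\rm vir}$ is the image of a localized class in the Chow group of the locus $M(\sigma)$ where $\sigma$ is not surjective. This class commutes with restriction to open sets. It also commutes with specialization in a family over a smooth curve, when $\sigma$ is defined on the obstruction sheaf of the total space. If $M$ is smooth and $\sigma$ is a transverse section of $\mathcal Ob_M^\vee$, the localized class is $\pm[M(\sigma)]$.

**(0.5) Radon transform** ([B]; see also [S]). Pull-back and push-forward through the point–hyperplane incidence variety induce an equivalence between perverse sheaves on $\mathbb P^N$ and on $\mathbb P^{N\vee}$, both taken modulo constant sheaves. For $Z\subsetneq\mathbb P^N$ irreducible, the multiplicity of the conormal variety of $Z$ in a characteristic cycle equals that of $Z^\vee$ in the characteristic cycle of the transform.

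## 1. Singular loci of general singular members

Fix one of the $D_j$, of codimension $h+1$ in $|V|$, and a general $s\in D_j$. Every $D_l$ containing $s$ contains $D_j$. Hence
$$\operatorname{Sing}(s)=\Sigma^0\cup\Sigma^+,$$
where $\Sigma^0$ comes from the $\mathcal Y_l$ with $D_l=D_j$, and $\Sigma^+$ from those with $D_l\supsetneq D_j$. Each component of $\Sigma^0$ maps onto $\Pi_s$.

Choose $t_0,\dots,t_h\in V$ spanning a complement to the tangent space at $s$ of the affine cone over $D_j$. They are coordinates on $\Pi_s$. For a small ball $\mathbb B\subset\mathbb C^{h+1}$ put
$$s_b=s+\textstyle\sum b_it_i,\qquad \mathcal X=\{(x,b)\in X\times\mathbb B:s_b(x)=0\},\qquad \pi:\mathcal X\to\mathbb B .$$
By (0.1) the $t_i$ have no common zero on $\operatorname{Sing}(s)$, so $\mathcal X$ is smooth, of dimension $n+h$. For $0\ne\lambda\in\mathbb C^{h+1}$ let $g_\lambda=\sum\lambda_ib_i:\mathcal X\to\mathbb C$. A point $(x,b)$ is critical for $g_\lambda$ exactly when
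$$x\in\operatorname{Sing}(s_b)\quad\text{and}\quad (t_0(x):\dots:t_h(x))=[\lambda].$$

**(1.1) Lemma.** *Let $\Omega\subseteq\Pi_s$ be a nonempty Zariski open set such that $\Sigma=\Sigma^0\cap\phi^{-1}(\Omega)$ does not meet $\Sigma^+$. Then $\Sigma\to\Omega$ is an unramified covering. If the preimage $\hat\Omega\subseteq\mathbb C^{h+1}\setminus0$ of $\Omega$ is simply connected, the Hessian of $s$ has rank $n-h$ at every point of $\Sigma$.*

*Proof.* We have $s_b\in D_j$ only for $b=0$. So near $\Sigma\times\{0\}$ all critical points of $\pi$ lie over $0$. For $\lambda\in\hat\Omega$, the points of $\Sigma$ over $[\lambda]$ are therefore isolated critical points of $g_\lambda$. Let $E_\lambda$ be the direct sum of their vanishing cohomologies, with Milnor fibres taken over a small positive value.

Take a Milnor ball at one such point for $\lambda_0$. For $\lambda$ near $\lambda_0$, the fibration defined by $g_\lambda$ in this ball over a small circle is unchanged, and $0$ is still the only critical value. Its reduced cohomology is thus the sum of the vanishing cohomologies of the critical points in the ball, compatibly with monodromy. In particular the $E_\lambda$ form a local system on $\hat\Omega$.

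By (0.3) each critical point contributes $(-1)^{n+h}$ to the trace, so the ball contains exactly one of them. (This is the usual proof of the non-splitting theorem of Gabrielov, Lazzeri and Lê.) So the finite map $\Sigma\to\Omega$ is locally bijective. Since $\Omega$ is smooth, it is an unramified covering.

The monodromy of $E$ along the loop $e^{-i\theta}\lambda$ is the Milnor monodromy. If $\hat\Omega$ is simply connected it is the identity, and (0.3) forces every Milnor number to be $1$.

Given $x\in\Sigma$, choose the $t_i$ with $t_1(x)=\dots=t_h(x)=0$. Near $(x,0)$ the function $b_0$ on $\mathcal X$ is $-(s+\sum_{i\ge1}b_it_i)/t_0$, and we have just shown that its Hessian in $(x,b_1,\dots,b_h)$ is nondegenerate. So no nonzero vector in the kernel of the Hessian of $s$ is killed by all of $dt_1,\dots,dt_h$. This kernel therefore has dimension at most $h$, and it contains $T_x\Sigma$. ∎

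For $h\ge1$ both $\mathbb P^h$ and $\mathbb C^{h+1}\setminus 0$ are simply connected. Hence:

**(1.2) Corollary.** *If $h\ge1$ and $\Sigma^0\cap\Sigma^+=\emptyset$, then $\Sigma^0$ is a disjoint union of linear $\mathbb P^h$'s along which $s$ is ordinary.*

## 2. Lines and the components of the discriminant

**(2.1) Proposition.** *Suppose that some $s_0\in V$ is ordinary along a linear $\mathbb P^h=T$, with $h\ge1$. Let $\beta$ be the class of a line in $T$ and put $p=(n+h-2)/2$. Then:*

(i) *through every point of $X$ passes a family of lines of class $\beta$ of dimension at least $p$;*

(ii) *for every $s\in\mathcal D$, the set $\operatorname{Sing}(s)$ has dimension at least $h$ at each of its points.*

*Proof.* **Step 1: an integer $\delta$.** Let $M$ be the projective scheme of pairs $(\ell,x)$, with $\ell$ a line of class $\beta$ and $x\in\ell$. The normal bundle $N_\ell$ has degree $p$. Let $\tau:M\to\mathbb P(T_X)$ assign the tangent direction at $x$; in this proof $\mathbb P$ denotes one-dimensional subspaces.

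Fixing $\tau(\ell,x)$ means fixing the first-order neighbourhood of $x$ in $\ell$. So $\tau$ has the relative perfect obstruction theory $R\Gamma(\ell,N_\ell(-2x))$, of rank $p-n+1$. For a smooth variety $S$ mapping to $\mathbb P(T_X)$, the fibre product $M_S$ has a virtual class of dimension $\dim S+p-n+1$, compatible with pull-back in $S$ [BF]. Its obstruction spaces are the cokernels of $T_S\to H^1(N_\ell(-2x))$.

For $S=\mathbb P(T_xX)$, the virtual class pushes forward to $\delta[\mathbb P^p]$, for an integer $\delta$ *independent of $x$*. If $A\subset T_xX$ is a subspace of dimension $p+1$, then $[M_{\mathbb P(A)}]^{\rm vir}$ has dimension $h-1$ and degree $\delta$ with respect to $\eta=c_1(\tau^*\mathcal O(1))$.

From now on let $S=(A\setminus0)/\pm1$. This is the $\mathbb C^*$-bundle of $\mathcal O(-2)$ over $\mathbb P(A)$, so
$$CH_h(M_S)=CH_{h-1}(M_{\mathbb P(A)})\big/\,2\eta\cdot CH_h(M_{\mathbb P(A)}).$$
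Thus degree modulo 2 is defined on $CH_h(M_S)$, and $[M_S]^{\rm vir}$ has degree $\delta\bmod 2$.

**Step 2: a cosection.** Let $s$ be singular at $x$. Its restriction to any family of lines through $x$ vanishes identically, since it has a double zero and degree one. In particular the tangent directions of these lines are isotropic for the Hessian of $s$ at $x$. Moreover $ds$ defines a map $N_\ell\to L|_\ell(-x)$, and hence
$$\sigma:H^1(N_\ell(-2x))\longrightarrow H^1(L|_\ell(-3x))\cong L_x\otimes (T_x^\vee\ell)^{\otimes2}.$$
The target is the fibre of $\tau^*\mathcal O(2)$, which is trivial on $M_S$. The map $\sigma$ is onto unless $ds|_\ell=0$, because a nonzero map to a line bundle on $\ell$ has torsion cokernel.

Assume now that $A$ is totally isotropic for the Hessian. We claim that $\sigma$ kills the image of $T_S$. The image of a tangent vector is a Čech cocycle $v_0-v_1$. Here $v_0$ and $v_1$ are first-order displacements of $\ell$, near $x$ and away from $x$ respectively, and $v_0$ moves the tangent direction as prescribed. The section $s$ vanishes to order three along every arc through $x$ tangent to $A$. So $ds(v_0)$ vanishes to order three at $x$, and $ds(v_0)-ds(v_1)$ is a coboundary. This computation is valid over any base scheme.

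We obtain $\sigma:\mathcal Ob_{M_S}\to\mathcal O_{M_S}$. Let $F\subseteq M_{\mathbb P(A)}$ be the locus of lines contained in $\operatorname{Sing}(s)$, and $F_S$ its preimage in $M_S$. By (0.4), $[M_S]^{\rm vir}$ comes from a localized class in $CH_h(F_S)$.

**Step 3: $\delta$ is odd.** Take $s=s_0$ and $x\in T$. Let $q$ be the Hessian on $\mathcal N=N_{T/X}$. Choose a maximal isotropic subspace $A_0\subset\mathcal N_x$ and let $A\subset T_xX$ be its preimage, of dimension $p+1$. Then $F=\mathbb P^{h-1}$ is the family of lines in $T$ through $x$. The localized class is $c[F_S]$ for an integer $c\equiv\delta\pmod 2$.

To compute $c$, deform $X$ to the normal cone of $T$, with parameter $\varepsilon$. The section $s_0/\varepsilon^2$ extends to the total space and restricts to $q$ on the special fibre $\mathcal N$. The subspace $A_0$ defines an isotropic subspace in the tangent space of each fibre at $x$. Step 2 applies to this family, including the Čech computation for tangent vectors in the $\varepsilon$-direction. The degeneracy locus is $F_S\times\mathbb A^1$. By (0.4) we may therefore replace $(X,s_0)$ by $(\mathcal N,q)$.

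A line in $\mathcal N$ through $x$ and tangent to $A$ consists of a line $\ell\in F$ and a section $\gamma$ of
$$\mathcal N'=\{\text{local sections of }\mathcal N|_\ell(-x)\text{ whose derivative at $x$ lies in }A_0\}.$$
The bundle $\mathcal N'$ has rank $n-h$ and degree $-(n-h)$. The form $q$ induces a pairing $\mathcal N'\times\mathcal N'\to L|_\ell(-3x)\cong\omega_\ell$, which is perfect by comparison of degrees.

Restrict to the dense open subset of $F$ where $h^0(\mathcal N')$ is constant. There the moduli space is the vector bundle with fibre $H^0(\mathcal N')$, the obstruction space is $H^1(\mathcal N')$, and $\sigma$ at $\gamma$ is $2q(\gamma,\cdot)$. By Serre duality $\sigma$ vanishes transversally along the zero section. Hence $c=\pm1$ by (0.4).

**Step 4: conclusion.** Since $\delta\neq0$, (i) holds. Let $s$ be singular at an arbitrary point $x$, with Hessian of rank $r$. The Hessian quadric in $\mathbb P(T_xX)$ supports a $p$-cycle of odd degree $\delta$.

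Suppose $r>n-h$. Cutting by $n-r$ general hyperplanes gives a cycle of odd degree on a smooth quadric of dimension $r-2$. Its dimension is $p-n+r>(r-2)/2$, which contradicts the Lefschetz theorem. So $r\le n-h$, and there is a totally isotropic $A$ of dimension $p+1$.

By Steps 1 and 2 the localized class in $CH_h(F_S)$ is nonzero, so $\dim F\ge h-1$. Since $\phi$ is finite, the lines of $F$ sweep out a subset of $\operatorname{Sing}(s)$ of dimension at least $h$ at $x$. ∎

**(2.2) Theorem.** *Every irreducible component of $\mathcal D$ has dimension $N-1-k$. If $k>0$, then:*

(i) *$n\equiv k\pmod2$;*

(ii) *for $s$ general in any component of $\mathcal D$, $\operatorname{Sing}(s)$ is a disjoint union of linear $\mathbb P^k$'s, along which $s$ is ordinary;*

(iii) *for every $x\in X$, the lines $\ell\ni x$ with $-K_X\cdot\ell=(n+k+2)/2$ sweep out a set of dimension at least $(n+k)/2$;*

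(iv) *$\mathcal J_i=\emptyset$ for $i>(n-k)/2$.*

*Proof.* Let $D_j$ be a component of largest codimension $h+1$. If $h=0$ there is nothing to prove. Otherwise $\Sigma^+=\emptyset$, so (1.2) and (2.1) apply, and every singular member has singular locus of dimension at least $h$. By (0.1) every component of $\mathcal D$ has codimension at least $h+1$. So $\mathcal D$ is equidimensional and $h=k$.

Now (1.2) gives (ii), (0.0) gives (i), and (2.1) gives (iii). Lines through $x$ are mapped into the linear space tangent to $d\phi(T_xX)$, so (iii) implies $\operatorname{rk}d\phi_x\ge(n+k)/2$. This is (iv). ∎

The same combination of (1.2) and (2.1) shows:

**(2.3) Corollary.** *If $D_j$ is not a component of $\mathcal D$, then $\Sigma^0\cap\Sigma^+\ne\emptyset$.*

**(2.4) Theorem.** *$\mathcal D$ is not a cone.*

*Proof.* Suppose $\mathcal D$ is a cone with vertex $s_0$. Call $\mathcal Y_l$ *conical* if $D_l$ is a cone with vertex $s_0$. In that case $s_0$ vanishes on $X_l$ by (0.1), so it is singular along $X_l$ by (0.2)(b).

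There is a point $(x,s)\in\mathcal Y$ with $s_0(x)\neq0$. This is clear if $N>n$. If $N=n$, the finite map $X\setminus H_{s_0}\to\mathbb A^n$ has degree greater than one, so it is ramified. Hence non-conical components exist.

Choose a non-conical $\mathcal Y_j$ with $\dim D_j$ maximal. Then $D_j$ is not a component of $\mathcal D$, and $s_0$ is singular along $\Sigma^+$. As $D_j$ is not a cone with vertex $s_0$, its general tangent space does not contain $s_0$. So $s_0$ is a nonzero linear form on $\Pi_s$.

Apply (1.1) to $\Omega=\Pi_s\setminus\{s_0=0\}\cong\mathbb A^h$. Every component of $\Sigma^0$ is finite and birational over $\Pi_s$, hence is a linear $\mathbb P^h$. On it $s_0$ is a nonzero linear form, so $s_0$ is singular at no point of $\Sigma^0$. Thus $\Sigma^0\cap\Sigma^+=\emptyset$, contradicting (2.3). ∎

## 3. Codegree and defect

**(3.1) Theorem.** *One has $\operatorname{codeg}(X,V)\ge k+2$. If $k>0$, every component of $\mathcal D$ spans $|V|$, and so has degree at least $k+2$.*

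*Proof.* For $k=0$, (2.4) shows that $\mathcal D$ is not a hyperplane. Let $k>0$, and suppose that a component $D_j$ lies in the hyperplane dual to $y\in\mathbb P^N$. Then $y\in\Pi_s$ for general $s\in D_j$, so $s$ is singular at a point of the finite set $\phi^{-1}(y)$. Hence, for some $x$, the component $D_j$ is the linear space of members singular at $x$. This gives $\operatorname{rk}d\phi_x=k$, contradicting (2.2)(iv). ∎

**(3.2) Theorem.** *Let $k>0$. Then $\operatorname{codeg}(X,V)=k+2$ if and only if $X=B\times\mathbb P^{n-1}$ for a smooth curve $B$ and, for some finite map $g:B\to\mathbb P^1$, the pair $(L,V)$ is the pull-back by $g\times\mathrm{id}$ of $\mathcal O(1,1)$ and of a space of sections spanning it. In this case $k=n-2$.*

*Proof.* Assume equality. By (3.1) and (2.4), $\mathcal D$ is an irreducible variety of minimal degree and is not a cone. So it is a smooth rational normal scroll (possibly a curve) or the Veronese surface.

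We first show that $n=k+2$. For this we may take $N=n$. Then $\dim\mathcal D=n-1-k$ is odd; suppose it is at least 3. Let $R_t$ be the rulings of $\mathcal D$ and put $P_t=R_t^\perp\cong\mathbb P^{k+1}$. Then $Z=\mathcal D^\vee=\bigcup_tP_t$ has dimension $k+2$. By (0.2)(b) and (2.2)(iv), $k+2\ge(n+k)/2$. So $n=k+4$, and the $R_t$ are planes.

Choose $j$ with $Z_j=Z$, let $x\in X_j$ be general, and let $y=\phi(x)\in P_t$. The lines of class $\beta$ through $x$ form a family of dimension at least $k+1$, and they map into the embedded tangent space $T_yZ\cong\mathbb P^{k+2}$. So every line through $y$ in $T_yZ$ lifts to one of them. In particular, these lines cover the unique component $\Xi$ of $\phi^{-1}(P_t)$ through $x$.

The space $T_yZ$ is the annihilator of the line in $R_t$ along which the hyperplane $y$ is tangent to $\mathcal D$. As $y$ moves in $P_t$, this is a general line of $R_t$, because $\mathcal D$ is smooth. So the spaces $T_yZ$ sweep out $\mathbb P^n$, and the lines of class $\beta$ meeting $\Xi$ cover $X$. Thus $X$ is connected by chains of such lines, and has Picard number one [K, IV.3.13.3].

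By [LM2, Thm. 3.2], Picard number one and $k=n-4>0$ force $(X,L)$ to be the Plücker Grassmannian of lines in $\mathbb P^4$ or a hyperplane section of it. In both cases the dual variety has degree 5, and $\mathcal D$ is the support of a proper linear section of it. Since $\mathcal D$ is irreducible, $k+2\in\{3,4\}$ divides 5, which is absurd.

So $k=n-2$, and we return to the given $V$. By [LM2, Thm. 3.1 and Prop. 2.1], $(X,L)$ is a scroll $\mathbb P_B(E)$ over a curve, and $\mathcal D$ is the union of the linear systems $|K_b|$, where $K=\ker(V\otimes\mathcal O_B\to E)$. These have codimension one in $\mathcal D$. So $\mathcal D$ is a scroll, of degree $n\geq3$, and they are its rulings.

Hence $K=g^*K_0$ for a finite map $g:B\to\mathbb P^1$, and $E=g^*E_0$ with $E_0=(V\otimes\mathcal O)/K_0$. The bundle $E_0$ is ample of rank $n$ and degree $\deg\mathcal D=n$. So $E_0=\mathcal O(1)^{\oplus n}$, as required.

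Conversely, for such a triplet $k=n-2$, and $\mathcal D$ is a linear section of the Segre variety $\mathbb P^1\times\mathbb P^{n-1}$. Its degree is at most $n$, hence equal to $n$ by (3.1). ∎

## 4. Codegree two

**(4.1) Lemma.** *Let $N=n$ be odd and $k=0$. Let $D_i$ be a component of $\mathcal D$ whose dual $Z_i$ is a hypersurface.*

(i) *Each singular point of a general member of $D_i$ has the form $v^e+w_1^2+\dots+w_{n-1}^2$, where $e$ is the ramification index of $\phi$ there. The eigenvalues of its monodromy are the $e$-th roots of unity other than 1.*

(ii) *Every $D_j\subsetneq D_i$ is contained in $\operatorname{Sing}\mathcal D$.*

*Proof.* Over a general point of $Z_i$ the map $\phi$ is $(w,v)\mapsto(w,v^e)$, and the tangent hyperplane of $Z_i$ has nondegenerate contact. Since $n-1$ is even, this gives (i).

Suppose (ii) fails, and choose a maximal offending $D_j$. We use the notation of Section 1. The general $s\in D_j$ is a smooth point of $\mathcal D$, and $\phi(\Sigma^+)$ is the single point $y$ dual to the tangent hyperplane of $\mathcal D$ at $s$.

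Suppose $h\ge2$. Apply (1.1) to $\Omega=\Pi_s\setminus\{y\}$; both $\Omega$ and $\hat\Omega$ are simply connected. Each component of $\Sigma^0$ is a linear $\mathbb P^h$. The determinant of the Hessian on its normal bundle is nonzero away from one point, hence everywhere. By (2.1) this contradicts $k=0$.

So $h=1$, and $\mathcal D$ cuts a smooth curve $\Delta=\{u=0\}$ in $\mathbb B$. Let $m$ be the number of singular points of a member $s'\in\Delta\setminus0$, let $d$ be the degree of $\Sigma^0\to\Pi_s$, and let $\nu$ be the number of points of $\operatorname{Sing}(s)$ over $y$.

For a submersion $g:(\mathbb B,0)\to(\mathbb C,0)$, let $\Lambda(g)$ be the Lefschetz number of the monodromy on the preimage under $\pi$ of the Milnor fibre of $g$. It is the Euler integral over $H_s$ of the local Lefschetz numbers. By (0.3),
$$\Lambda(g)=\chi(H_s)-\#\{\text{critical points of }g\circ\pi\text{ on }H_s\}.$$

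For $g=u$, this is the Lefschetz number of the monodromy $\gamma$ of a smooth member around $\Delta$. Computing it at $s$ and at $s'$ gives
$$\chi(H_s)-\nu=\chi(H_{s'})-m .$$

For a general linear $g$, the Milnor fibre meets $\Delta$ in one point $s'$. So $\Lambda(g)$ is the Lefschetz number of the local system $H^*(H_{s'})$ on $\Delta\setminus0$. By (i), specialization identifies $H^*(H_{s'})$ with the $\gamma$-invariant cohomology of a smooth member. Since $\gamma$ generates $\pi_1(\mathbb B\setminus\Delta)$, this local system is constant. Hence
$$\chi(H_{s'})=\chi(H_s)-d .$$

Therefore $\nu=m+d$. The fibres of a finite covering of a normal variety have cardinality at most its degree. So $\Sigma^+$ has at most $m$ points, and $\Sigma^0$ has at most $d$ points over $y$. It follows that $\Sigma^0\cap\Sigma^+=\emptyset$, contradicting (2.3). ∎

**(4.2) Theorem.** *Let $n\ge2$ and $\operatorname{codeg}(X,V)=2$. Then $\mathcal D$ is a smooth quadric hypersurface and $N\le n+1$. If $n$ is odd, $X$ is a smooth quadric and $L=\mathcal O_X(1)$. Conversely, every such quadric has codegree two.*

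*Proof.* By (3.1), $k=0$. By (2.4), $\mathcal D$ is a smooth quadric. Its dual $Z\subseteq\phi(X)$ has dimension $N-1$, so $N\le n+1$.

Let $n$ be odd, and reduce to $N=n$. By (4.1) every $D_j$ equals $\mathcal D$. By (0.2)(c), $\phi$ is branched only along the quadric $Z$. Since $\pi_1(\mathbb P^n\setminus Z)=\mathbb Z/2$, it is the double cover branched along $Z$.

For the converse, $\mathcal D$ is a linear section of the dual quadric, and (3.1) applies. ∎

**(4.3) Examples.** The hypothesis that $n$ is odd is needed in every dimension.

**(a)** Let $Q\subset\mathbb P^{2a+1}$ be a smooth quadric. Use its bilinear form to identify $\mathbb C^{2a+2}$ with the space $V$ of linear forms. Let $\mathbb S$ be one of the two families of $\mathbb P^a$'s in $Q$. Those through a point $y\in Q$ form a subvariety $\mathbb S_y$ of codimension $a$.

Let $B$ be a smooth projective $a$-fold with a map $B\to\mathbb S$, $b\mapsto P_b$, such that each $\mathbb S_y$ has finite preimage. A general complete intersection of high degree in $\mathbb S$ has this property. For $a=2$, any smooth surface in $\mathbb S=\mathbb P^3$ containing no line will do. Put
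$$X=\{(b,y):y\in P_b\}.$$
This is a $\mathbb P^a$-bundle over $B$, of dimension $2a$, and $\phi:X\to Q$ is finite and surjective. If $s$ is singular at $(b,y)$, it vanishes on $P_b$, so $s\in P_b^\perp=P_b\subset Q$. Hence $\mathcal D=Q$ and the codegree is two.

For $a=1$ these are the surfaces of [LM1, (6.11)]. For $a=2$ the construction is that of Kerr's theorem in twistor theory.

**(b)** Let $\mathbb S\subset\mathbb P^{15}$ be the spinor tenfold, which is self-dual. It is the closed orbit of $\mathrm{Spin}(9)$, and this group preserves a nondegenerate quadratic form $q$ on $\mathbb C^{16}$. So $\mathbb S$ has codimension 4 in the quadric $\{q=0\}$, and $q$ identifies $\mathbb S^\vee$ with $\mathbb S$.

A general isotropic subspace $U\cong\mathbb C^4$ satisfies $\mathbb P(U)\cap\mathbb S=\emptyset$. Therefore $X=\mathbb S\cap\mathbb P(U^\perp)$ is a smooth sixfold, and $V=U^\perp/U$ spans $\mathcal O_X(1)$. If $s\in U^\perp$ defines a singular member, then $s+u\in\mathbb S$ for some $u\in U$. So $q(s)=q(s+u)=0$, and $\mathcal D$ lies in a smooth quadric in $\mathbb P^7$. It equals this quadric, because $\phi(X)$ is the dual quadric.

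Thus a Fano sixfold of degree 12 and Picard number one has codegree two for a suitable $V$.

## 5. Threefolds of codegree three

**(5.1) Theorem.** *Let $n=3$. Then $\operatorname{codeg}(X,V)=3$ if and only if $X=B\times\mathbb P^2$ with $(L,V)$ as in (3.2).*

*Proof.* By (2.2)(i), $k\le 1$, and (3.2) covers $k=1$. We assume $k=0$ and $N=3$, and derive a contradiction.

By (2.4), the cubic surface $\mathcal D$ is not a cone. So either it is irreducible, or $\mathcal D=Q\cup H$ with $Q$ an irreducible quadric and $H$ a plane missing $\operatorname{Sing}Q$. Its general plane section has at most nodes. By Zariski's theorems $\pi_1(|V|\setminus\mathcal D)$ is abelian, equal to $\mathbb Z/3$ or $\mathbb Z$ respectively.

Let $G$ be the monodromy group of $\phi$ and $W$ its permutation representation. By a *constituent* we mean a nontrivial irreducible subrepresentation $\rho\subset W$. The perverse sheaf $\phi_*\mathbb C_X[3]$ is a sum of a constant sheaf and of intersection complexes $IC(\rho)$. Let $\hat\rho$ be the simple perverse sheaf corresponding to $IC(\rho)$ under (0.5). The $\hat\rho$ are the nonconstant simple summands of the direct image of the constant sheaf on the universal member of $|V|$.

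Only conormal varieties of the $Z_j$, besides the zero section, occur in the characteristic cycle of $IC(\rho)$. If $Z_j$ is a surface with local monodromy $\sigma\in G$, its multiplicity is the rank of $\rho(\sigma)-1$.

Call $\rho$ *full* if $\hat\rho$ has support $|V|$. Then $\hat\rho$ is the intersection complex of a nontrivial rank one local system $\mathcal K$ on $|V|\setminus\mathcal D$. We record three facts.

**(5.1.1)** *A full constituent exists.* Otherwise smooth members would have trivial monodromy. The Milnor monodromy of a general singular member would be unipotent, whereas its trace at each singular point is $-1$ by (0.3).

**(5.1.2)** *If the dual $Z$ of a component $D_i$ of $\mathcal D$ is a surface, every constituent ramified along $Z$ is full.* Otherwise $\hat\rho$ would have support $D_i$. It would contribute the eigenvalue 1 to the vanishing cohomology, contradicting (4.1)(i).

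**(5.1.3)** *If $\mathcal D=Q\cup H$, every full constituent has dimension one.* Indeed, $\hat\rho$ is a subquotient of the perverse sheaf $R\iota_*\mathcal K[3]$, where $\iota$ is the inclusion of $|V|\setminus\mathcal D$. The inverse transform of this sheaf has general stalk $H^2(P\setminus\mathcal D,\mathcal K)$, with $P$ a general plane. Now $P\setminus\mathcal D\cong\mathbb C^2\setminus\{xy=1\}$ has the homotopy type of $S^1\vee S^2$, so the stalk has dimension one.

**Case 1: $\mathcal D=Q\cup H$ with $Q$ smooth.** The map $\phi$ is branched along $Z=Q^\vee$, and every constituent ramified there is a character. Let $\chi$ be one of them. It is trivial on the stabilizer of a sheet, so $W\otimes\chi\cong W$. A constituent $\rho$ of dimension greater than one would make both $\rho$ and $\rho\otimes\chi$ unramified along $Z$, which is impossible. Hence $\phi$ is an abelian Galois cover.

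As $X$ is smooth, $\phi$ is locally $(v_1^{e_1},v_2^{e_2},v_3^{e_3})$, and the branch divisor has simple normal crossings. It has a component $Z'\ne Z$, since otherwise $X$ would be a quadric. The curve $Z\cap Z'$ is smooth, connected and not a line, and $d\phi$ has corank at least two over it. By (0.2)(c) its dual surface lies in $\mathcal D$. By biduality this surface is neither $Q$ nor $H$, a contradiction.

**Case 2: $\mathcal D=Q\cup H$ with $Q$ a cone of vertex $o\notin H$.** Let $\chi$ be a full constituent; it is a character. The sheaf $\hat\chi$ is constructible for the stratification given by $Q$, $H$, $Q\cap H$ and $o$. So $\chi$ can ramify only along the plane $o^\vee$ and the quadric cone $(Q\cap H)^\vee$. It does ramify along the cone, because the complement of a plane is simply connected. The vertex $H^\vee$ of this cone is not on $o^\vee$.

Thus $\phi$ factors through a normal cyclic cover $X'$ with an isolated singularity $w^r=xy-z^2$, $r\ge2$. At this point $\Omega^1_{X'}$ has projective dimension one, so it has depth two and is reflexive. Pull-back and trace of forms, extended by reflexivity, make it locally a direct summand of the direct image of $\Omega^1_X$. The latter has depth three, a contradiction.

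**Case 3: $\mathcal D$ is irreducible.** A developable cubic is a cone, so $Z=\mathcal D^\vee$ is a surface. The monodromy of smooth members has order dividing three. By (4.1)(i), the local monodromy $\sigma\in G$ along $Z$ is a product of 3-cycles.

There are at most two full constituents, and by (0.5) $\sigma$ acts on each as a pseudo-reflection. Since $W$ is real, they are a pair $\rho\ne\bar\rho$. By (5.1.2), $\sigma$ acts trivially on all other constituents.

*Any two conjugates of $\sigma$ commute.* Suppose not, and let $\Gamma$ be the group they generate. Then $\rho|_\Gamma$ is the sum of a trivial representation and a faithful irreducible representation $U$ of dimension two. The commutator subgroup of $\Gamma$ is a nontrivial subgroup of $SL(U)$. If it had odd order, it would be cyclic and $\Gamma$ would permute its two eigenlines. Being generated by elements of order three, $\Gamma$ would fix both, contradicting irreducibility.

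So some $z\in\Gamma$ acts as $-1$ on $U$ and $\bar U$. On the permutation representation of a $\Gamma$-orbit $O$, its trace is $2-|O|$. This number must be nonnegative, which contradicts the presence of 3-cycles. The claim follows.

The normal subgroup $K$ generated by $\sigma$ is therefore abelian. Distinct conjugates of $\sigma$ have orthogonal root lines in $\rho$. So each nontrivial character of $K$ occurring in $W$ is nontrivial on exactly one of these conjugates. The characters occurring in a $K$-orbit form a group, so all orbits have three elements. We obtain a factorization
$$X\xrightarrow{\ 3:1\ }X'\xrightarrow{\ d:1\ }\mathbb P^3,$$
with $X'$ normal and unramified along $Z$.

If $d=1$, then $W=1\oplus\rho\oplus\bar\rho$, so $\phi$ is a cyclic triple cover. Its branch surface is smooth, hence equal to $Z$. Its degree $a$ would satisfy $a(a-1)^2=\deg\mathcal D=3$, which is impossible.

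So $d>1$. Let $\xi$ be any constituent of the cover $X'\to\mathbb P^3$. It is unramified along $Z$, so the support of $\hat\xi$ is some $D_j\subsetneq\mathcal D$. By (4.1) this support lies in $\operatorname{Sing}\mathcal D$. It is not a point, because the transform of a skyscraper sheaf is supported on a plane. So $\mathcal D$ is a ruled cubic, and the support is its double line $R$. By (0.5), $X'$ is branched only along planes containing the line $R^\vee$.

Note that $R^\vee\subset Z$. Indeed, a general plane through $R$ contains a general ruling of the nondevelopable surface $\mathcal D$, and is therefore tangent to it.

Restrict both covers to a general plane $P\subset\mathbb P^3$, and let $y=P\cap R^\vee$. Then $X_P$ is smooth, and $X'_P$ is the cone over a curve polarized in degree $d$, with vertex over $y$. At each point above the vertex, $X_P\to X'_P$ factors through the universal cover of the punctured germ of the cone. So the local fundamental group is finite, hence cyclic of order $d$, and $d$ divides every local degree.

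The local degrees add up to 3. Thus $d=3$, and $X_P\to X'_P$ is unramified over a punctured neighbourhood of the vertex. This is absurd, since $\phi$ is branched along the curve $Z\cap P$ through $y$ and $X'$ is not. ∎

## 6. Final remarks

**(6.1)** The classification in codegree at most three is now complete for threefolds, and for positive defect in every dimension. For defect zero, we have not classified codegree three in dimension $n\ge4$, nor codegree two in even dimension $n\ge4$. By (4.3), the latter list must contain infinite families of scrolls and at least one Fano manifold of Picard number one other than a quadric.

**(6.2)** As quoted in [LM1, (8.3)], the conjecture of [LPS1] adds that the linear spaces in (2.2)(ii) sweep out $X$. By (2.2) this is true when $\phi(X)^\vee$ is a component of $\mathcal D$. It is false when $N=n$, for instance for $\mathbb P^1\times\mathbb P^2$ projected onto $\mathbb P^3$, because all singular points of members then lie on the ramification divisor. By (2.2)(iii), $X$ is always covered by lines when $k>0$. We do not know whether, for $k\geq2$, it is always covered by linear $\mathbb P^k$'s.
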